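\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Exp}{E}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

\title{Tight bounds for adaptive source identification\\ with time queries on the path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion starts at an unknown node of an $n$-node path and crosses each edge after an independent random delay. An algorithm looks for the source by querying nodes one after another, and each queried node reports its arrival time. For Gaussian delays of mean $1$ and variance $\sigma^2\ge1$, Lecomte, \'Odor and Thiran proved an upper bound of $O(\log\log n+\sigma^2\,\mathrm{polylog}\,\sigma)$ and a lower bound of $\Omega(\log\log n)$ on the number of queries. We show that the answer is $\Theta(\log\log n+\min(\sigma,\sqrt n))$.

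More generally, we determine the query complexity for every $n$, every $\sigma>0$ and every failure probability $\delta\le1/2$. With $L=\ln(e/\delta)$ and $b=2+1/(\sigma^2L)$, it is
\[
\log_2(1+\log_b n)+\Theta\big(\min(\sigma^2L,\ \sigma L^{3/2},\ L\sqrt n,\ n)\big)\pm O(1),
\]
where all implied constants are absolute. We also prove a dichotomy beyond the Gaussian case. For every fixed distribution of positive delays with finite variance, either a single query suffices, or the query complexity at any fixed failure probability is $\log_2\log_2n\pm O(1)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An epidemic or a rumor that has spread through a network leaves a record at every node, namely the time at which it arrived there. Finding the \emph{source}, the node at which the spread began, is trivial if all these times are known. In practice each of them has to be obtained by a separate investigation, so we would like to get by with as few as possible. This is the problem of source identification with time queries, which goes back to Pinto, Thiran and Vetterli \cite{PTV12}. The thesis \cite{Odor22} gives an account of the area.

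For random propagation delays, the first rigorous bounds on the number of queries are due to Lecomte, \'Odor and Thiran \cite{LOT22}. They considered a path with $n$ nodes and independent Gaussian delays of mean $1$ and variance $\sigma^2$. For constant $\sigma$ they showed that $\Theta(n)$ queries are needed if all of them are chosen in advance, and only $\Theta(\log\log n)$ if they are chosen \emph{adaptively}. To our knowledge, their bounds have not been improved since. In the adaptive setting, they leave three questions unanswered.
\begin{enumerate}[(i)]
\item \emph{What is the cost of large noise?} For $\sigma^2\ge1/2$ and failure probability $\delta$, the upper bound \cite[Theorem 3]{LOT22} is $O(\log\log n+\sigma^2\,\mathrm{polylog}(\sigma,1/\delta))$. The lower bound \cite[Theorem 4]{LOT22} is $\Omega(\log\log n)$. It grows neither with $\sigma$ nor with $1/\delta$, and it requires $n$ to be at least of order $\sigma^3$.
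\item \emph{What is the constant in front of $\log\log n$?} Since this function grows so slowly, the constant matters as much as the order of growth.
\item \emph{Which delay distributions behave like the Gaussian?} An extension to continuous sub-gaussian delays is sketched in \cite[Appendix A]{LOT22}. It is also pointed out there that some condition is needed, because one query is enough when the delays take only the values $1$ and $\pi$.
\end{enumerate}

This paper addresses all three. At a constant failure probability, large noise costs $\Theta(\min(\sigma,\sqrt n))$ additional queries. In particular $O(\sqrt n)$ queries suffice however large $\sigma$ is, whereas it was expected in \cite[Section 3.2]{LOT22} that all nodes would eventually have to be queried. Our bounds remain tight when $\delta$ tends to zero at an arbitrary rate. The doubly logarithmic term is $\log_2\log_2n$ for constant $\sigma$ and $\delta$, up to an additive constant. Finally, the same expression is correct for every distribution of positive delays with finite variance, except for those where a single query suffices. The precise statements are in Section~\ref{sec:results}.

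\subsection{Related Work in Theoretical Computer Science}
The expression $\log_2\log_2n$ is familiar from interpolation search in a sorted table of random keys, where it is the optimal expected number of probes up to an additive constant \cite{YY76,PIA78}. There too, one probe reduces an uncertainty of $d$ positions to about $\sqrt d$. The models differ in that interpolation search is told on which side its target lies, and its table is monotone. Our answers need not be monotone on either side of the source, and this is what produces a polynomial term.

The first phase of our algorithm is the interval-shrinking procedure of \cite{LOT22}, with a new choice of interval lengths. The second phase and the lower bounds use different arguments. In fact, the lower bound of \cite{LOT22} tells the algorithm on which side of each query the source lies. This allows binary search, so no bound above $\ceil{\log_2n}$ can be proved in that way.

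\subsection{Related Work in Probability Theory}
Odlyzko \cite{Odl95} showed that finding the maximum of an $n$-step simple random walk with certainty takes $\Theta(\sqrt n)$ probes on average; see also \cite{CMY03}. Our second phase shares with that work the principle of skipping the stretches where the walk is far from the level of interest. Dyadic refinement guided by confidence bounds has been used to maximize a Brownian motion \cite{GVM18}. In our problem the target is an exact zero hidden among many approximate zeros, and the square root persists when a constant probability of error is allowed.

Two of our lemmas are versions of classical arguments, which we prove in the form we need. Lemma~\ref{lem:few} uses the moment method for occupation times \cite{DK57}, and Lemma~\ref{lem:zerotwo} is a quantitative form of the zero-two law \cite{OS70,Fog76}.

\section{The model}

We use the model of \cite{LOT22}. The graph is the path on $V=\{1,\dots,n\}$, with $n\ge3$. The source $v^*$ is uniform in $V$. Independently of it, the edges receive independent \emph{weights} $w(e)$ from a distribution $\W$ on $\R$. A query at $q\in V$ returns the \emph{answer} $X(q)$, which is the sum of the weights of the edges between $v^*$ and $q$. Thus $X(v^*)=0$. The weights may be negative, and they are the same for all queries.

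An algorithm knows $n$ and $\W$, chooses each query after seeing the earlier answers, and finally outputs a node. It \emph{fails} if this node is not $v^*$. For $0<\delta<1$, let $Q_\W(n,\delta)$ be the least $k$ such that some algorithm, possibly randomized, always asks at most $k$ queries and fails with probability at most $\delta$. When $\W=\Normal(1,\sigma^2)$ we write $Q(n,\sigma,\delta)$.

Throughout, $S_j$ denotes the sum of the first $j$ terms of an i.i.d.\ sequence with distribution $\W$, and $S_0=0$.

\section{Results and Discussion}
\label{sec:results}

\subsection{Gaussian Delays}

The bounds are expressed in terms of
\[
L\coloneqq\ln(e/\delta),\qquad s\coloneqq\sigma^2L,\qquad b\coloneqq2+1/s,\qquad m\coloneqq\min(n,s),
\]
through the two quantities
\[
\Lambda\coloneqq\log_2(1+\log_bn),\qquad
M\coloneqq\min(m,L\sqrt m)=\min\big(\sigma^2L,\ \sigma L^{3/2},\ L\sqrt n,\ n\big).
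\]

\begin{theorem}
\label{thm:ub}
There is an absolute constant $C$ such that for all $n$, all $\sigma>0$ and all $0<\delta<1$,
\[
Q(n,\sigma,\delta)\le\Lambda+CM+C.
\]
The algorithm is deterministic, and it fails with probability at most $\delta$ for each fixed position of the source.
\end{theorem}

\begin{theorem}
\label{thm:lb}
For every $0<p<1$ there are constants $c(p),C(p)>0$ such that for all $n$, all $\sigma>0$ and all $0<\delta\le1-p$,
\[
Q(n,\sigma,\delta)\ge\Lambda+c(p)M-C(p).
\]
\end{theorem}

At least one query is needed when $\delta\le1/2$, so the two theorems give the following.

\begin{corollary}
For $\delta\le1/2$ we have $Q(n,\sigma,\delta)=\Theta(1+\Lambda+M)$, with absolute constants. In particular, for fixed $\delta\le1/2$ and all $\sigma\ge1$,
\[
Q(n,\sigma,\delta)=\Theta\big(\log\log n+\min(\sigma,\sqrt n)\big).
\]
If $\sigma$ and $\delta$ are both fixed, then $Q(n,\sigma,\delta)=\log_2\log_2n\pm O(1)$.
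\end{corollary}

Here is an informal reading of the two terms. Outside an event of probability $\delta$, a query at distance $d$ from the source measures $d$ with an error of order $\sqrt{sd}$. Iterating the map $d\mapsto\sqrt{sd}$ about $\Lambda$ times leaves $O(1+m)$ candidates. On that scale the mean of the weights is no longer useful, and the answers look like a centered random walk. Such a walk comes within one step of zero about $\sqrt m$ times, and the source resembles any of these visits until it is queried. When $\delta$ is small, two further effects each contribute a factor $\sqrt L$. The neighbors of the source may have answers as large as $\sigma\sqrt L$, so a wider strip around zero must be inspected. In addition, the walk may spend $\sqrt L$ times longer than usual in that strip.

\subsection{General Delays}

We now fix $\W$ and $\delta$, and let $n$ grow. The constants hidden in $O(1)$ may depend on everything except $n$.

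\begin{theorem}
\label{thm:gen-ub}
Let $1<\alpha\le2$. Suppose that $\W$ has nonzero mean and a finite absolute moment of order $\alpha$, and that $\Pr[S_j=0]=0$ for all $j\ge1$. Then for every $0<\delta<1$,
\[
Q_\W(n,\delta)\le\log_\alpha\log_2n+O(1).
\]
\end{theorem}

The last hypothesis says that only the source answers $0$. It holds if the weights are positive, and also if $\W$ has no atoms. The lower bound needs no moment assumption.

\begin{theorem}
\label{thm:gen-lb}
Let $\W$ be any distribution on $\R$. If the laws of $S_0,S_1,S_2,\dots$ are pairwise mutually singular, then one query identifies the source almost surely. Otherwise, for every $0<\delta<1$,
\[
Q_\W(n,\delta)\ge\log_2\log_2n-O(1).
\]
\end{theorem}

\begin{corollary}
\label{cor:dichotomy}
Let $\W$ be a distribution on $(0,\infty)$ with finite variance. Either one query suffices for every $n$, or $Q_\W(n,\delta)=\log_2\log_2n\pm O(1)$ for every $0<\delta<1$.
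\end{corollary}

The first alternative covers deterministic delays and delays in $\{1,\pi\}$. The second covers, for example, exponential, uniform, log-normal and geometric delays. The assumption of finite variance is also needed for the base $2$ in Theorem~\ref{thm:gen-ub}: for stable noise of index $\alpha$ the correct base is $\alpha$ (Remark~\ref{rem:stable}).

\section{Preliminaries}

We collect some standard facts. The first consists of two maximal inequalities. Part (a) is Doob's inequality for the exponential martingale. Part (b) is Doob's inequality combined with the bound $\Exp|S_j-j|^\alpha\le2j\Exp|S_1-1|^\alpha$ of von Bahr and Esseen \cite{vBE65}.

\begin{fact}
\label{fact:max}
Let $d,x>0$.
\begin{enumerate}[(a)]
\item If $\W=\Normal(1,\sigma^2)$, then $\Pr[\max_{j\le d}|S_j-j|>x]\le2e^{-x^2/(2\sigma^2d)}$.
\item If $\W$ has mean $1$ and $1<\alpha\le2$, then $\Pr[\max_{j\le d}|S_j-j|>x]\le2d\,x^{-\alpha}\Exp|S_1-1|^\alpha$.
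\end{enumerate}
\end{fact}

We write $\TV$ for the total variation distance between two laws, or between the laws of two random variables. For probability measures $P'\ll P$, put $\chi(P'\,\|\,P)\coloneqq\int(dP'/dP)^2\,dP$. This quantity is multiplicative for product measures. The next fact follows from the Cauchy--Schwarz inequality and a Gaussian integral.

\begin{fact}
\label{fact:chi}
Every event $E$ satisfies $P'(E)^2\le\chi(P'\,\|\,P)\,P(E)$. For variances $0<a'<2a$,
\[
\chi\big(\Normal(\mu',a')\,\|\,\Normal(\mu,a)\big)=\frac{a}{\sqrt{a'(2a-a')}}\exp\left(\frac{(\mu-\mu')^2}{2a-a'}\right).
\]
\end{fact}

The last fact combines Doob's inequality with the arcsine law for the last zero of Brownian motion; see \cite{MP10}.

\begin{fact}
\label{fact:bm}
Let $B$ be a standard Brownian motion, let $0<H\le z$ and let $\eps>0$. Then
\[
\Pr\Big[\max_{t\le H}B_t^2>H/\eps\Big]\le\eps,\qquad
\Pr[B\text{ has no zero in }[H,z]]=\frac2\pi\arcsin\sqrt{H/z}\le\sqrt{H/z}.
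\]
\end{fact}

\section{Proofs for Gaussian Delays}

\subsection{Upper Bound}

Fix the source $v^*$. For the analysis, extend the path to $\mathbb Z$ with further independent weights, so that $X(q)$ is defined for every integer $q$. The algorithm has two phases. The first is described by the following lemma, which holds for every $\W$.

\begin{lemma}
\label{lem:shrink}
Let $d_0,\dots,d_k$ be positive numbers with $d_k\ge n$. With $k$ queries one can compute a node $l$ such that $l\le v^*\le l+d_0$, except with probability at most
\[
\sum_{i=1}^k\Pr\Big[\max_{j\le d_i}|S_j-j|>d_{i-1}/2\Big].
\]
\end{lemma}

\begin{proof}
Let $l_k\coloneqq1$. For $i=k,\dots,1$, query $l_i$, and let $l_{i-1}$ be the node of $V$ nearest to $\ceil{l_i+X(l_i)-d_{i-1}/2}$. Return $l_0$.

Outside an event of the stated probability, $|X(v^*-j)-j|\le d_{i-1}/2$ for all $1\le i\le k$ and all integers $0\le j\le d_i$. We check that then $l_i\le v^*\le l_i+d_i$ for all $i$. This is clear for $i=k$. If it holds for $i$, then taking $j=v^*-l_i$ gives $|l_i+X(l_i)-v^*|\le d_{i-1}/2$. Since $v^*$ is an integer in $V$, it follows that $l_{i-1}\le v^*\le l_{i-1}+d_{i-1}$.
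\end{proof}

The second phase refines a block of nodes only if the answer at its first node is close to zero. To bound its cost, we need to know that a random walk is seldom close to zero. The next lemma is proved in Appendix~\ref{app:few}.

\begin{lemma}
\label{lem:few}
Let $Y_0,\dots,Y_N$ be a random walk whose steps are i.i.d.\ Gaussians of variance $\tau^2$ and arbitrary mean, independent of $Y_0$. For every $h>0$ and every integer $K\ge1$,
\[
\Pr\Big[\#\{1\le t\le N:|Y_t|\le h\tau\}\ge K+11h\sqrt{NK}\Big]\le e^{-K}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
\emph{First phase.} Apply Lemma~\ref{lem:shrink} with $k\coloneqq\ceil\Lambda$ and $d_i\coloneqq32s\,2^i\,b^{2^i}$. Since $sb\ge1$ and $2^k-1\ge\log_bn$, we have $d_k\ge n$. Also $d_{i-1}^2/d_i=8s\,2^i$. By Fact~\ref{fact:max}(a) and $L\ge1$, the error probability is at most
\[
\sum_{i\ge1}2e^{-2^iL}\le2e^{-L}\sum_{i\ge1}e^{-i}=\frac{2\delta}{e(e-1)}\le\frac\delta2.
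\]
As $d_0=64s+32$, we are left with at most $\min(n,64s+33)\le64m+33$ consecutive candidates. Almost surely $v^*$ is the only node with answer $0$, so it is enough to query it at some point. If $m\le L^2$, then $M=m$, and we query every candidate.

\emph{Second phase.} Suppose now that $m>L^2$. Then $M=L\sqrt m$, and there are at most $97m$ candidates. Choose the integer $J$ with $97m\le2^J<194m$. A \emph{block of level $j$} is a set $\{a,\dots,a+2^j-1\}\cap V$ with $a\in V$ and $a\equiv1\pmod{2^j}$, and $a$ is its \emph{anchor}. For $1\le j\le J$ put
\[
K_j\coloneqq\ceil L+j+1,\qquad\theta_j\coloneqq16\sigma\sqrt{2^jK_j}.
\]
Call a block of level $j\ge1$ \emph{live} if its anchor satisfies $|X(a)|\le\theta_j$. To \emph{examine} a block, we query its anchor and, if the block is live, examine the at most two blocks of the next lower level that it contains. The algorithm examines the blocks of level $J$ that meet the candidates. There are at most two of them, and they are adjacent.

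\emph{The source is queried.} Since $2^j\le194\sigma^2L$, we have $2^j\le14\sigma\sqrt{2^jK_j}$, and so $\theta_j-2^j\ge2\sigma\sqrt{2^jK_j}$. The block of level $j$ that contains $v^*$ has its anchor within distance $2^j$ of $v^*$. By Fact~\ref{fact:max}(a), it is live except with probability at most $2e^{-K_j}$. If the first phase succeeds and all these blocks are live, then the block $\{v^*\}$ of level $0$ is examined.

\emph{Few blocks are live.} If the first phase succeeds, then every examined anchor is at distance less than $2^{J+1}$ from $v^*$. Let $Z_j$ be the number of live blocks of level $j$ with an anchor in this range. On each side of $v^*$, the answers at successive anchors of level $j$, read away from $v^*$, form a Gaussian random walk with step variance $\tau^2=2^j\sigma^2$. Apply Lemma~\ref{lem:few} on both sides, with $N=2^{J+1-j}$, $K=K_j$ and $h=16\sqrt{K_j}$. Except with probability at most $2e^{-K_j}$,
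\[
Z_j\le2\big(1+K_j+176K_j\sqrt N\big)\le356K_j\sqrt{388m}\;2^{-j/2}.
\]
If this holds for all $j$, then the number of queries in the second phase is at most
\[
2+2\sum_{j=1}^JZ_j\le2+712\sqrt{388m}\sum_{j\ge1}(L+j+2)2^{-j/2}\le C'L\sqrt m,
\]
with $C'$ an absolute constant. We stop the algorithm if it is about to exceed this budget. The total failure probability is at most
\[
\frac\delta2+\sum_{j\ge1}4e^{-K_j}\le\frac\delta2+\frac{4\delta}{e^2(e-1)}\le\delta.\qedhere
\]
\end{proof}

\subsection{Lower Bound}
\label{sec:lb}

The input distribution is fixed, so we may assume that the algorithm is deterministic. We also regard its output as one last query. An algorithm that never queries $v^*$ then fails. The proof has four steps, each with its own subsection.
\begin{enumerate}
\item We define a distribution $P'$ of \emph{nested instances}, in which the source lies inside $k+1$ nested windows. Under $P'$, the first $k$ queries are unlikely to reach the innermost window.
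\item We compare $P'$ with the true distribution $P$ of $(v^*,w)$.
\item We show that inside the innermost window, the source is hard to tell apart from $\Omega(M)$ other nodes.
\item We choose the parameters so that $k$ is close to $\Lambda$, and add up the two costs.
\end{enumerate}
The first two steps are carried out for a general $\W$, because they are used again in Section~\ref{sec:general}.

\subsubsection{Nested instances}

Fix integers $k\ge0$ and $g,R_0\ge1$, and positive integers $T_i,\ell_i$ with $gT_i\le\ell_i/4$ for $1\le i\le k$. Put $R_i\coloneqq R_{i-1}+\ell_i$, and assume that $2R_k<n$.

\begin{definition}[$P'$]
\label{def:nested}
Draw the following independently:
\begin{itemize}
\item the \emph{core}, which consists of an offset $u^*$ uniform in $\{-R_0+1,\dots,R_0-1\}$ and of independent $\W$-distributed weights on the edges of the path $\{-R_0,\dots,R_0\}$;
\item a center $c_k$ uniform in $\{R_k+1,\dots,n-R_k\}$;
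\item for $1\le i\le k$, a \emph{shift} $t_i$ uniform in $\{gj:j\in\mathbb Z,\ |j|\le T_i\}$;
\item for $1\le i\le k$, two \emph{totals} $U_i^-$ and $U_i^+$, each distributed as $S_{\ell_i}$.
\end{itemize}
Let $c_{i-1}\coloneqq c_i+t_i$, and define the \emph{windows} $I_i\coloneqq\{c_i-R_i,\dots,c_i+R_i\}$, so that $I_0\subset\dots\subset I_k\subseteq V$. Copy the core weights onto $I_0$, and set $v^*\coloneqq c_0+u^*$.

The edges of $I_i$ that are not in $I_{i-1}$ form a left piece of $\ell_i+t_i$ edges and a right piece of $\ell_i-t_i$ edges. Fill these pieces with i.i.d.\ $\W$-distributed weights conditioned to have sums $U_i^-$ and $U_i^+$ respectively, using an independent random seed for each piece.\footnote{We use a regular conditional distribution which, for every real $U$, is supported on vectors with sum $U$. Any version has this property outside a null set of values $U$, and on that set we let all the weights be equal.} Give independent $\W$-distributed weights to the edges outside $I_k$. The resulting law of $(v^*,w)$ is $P'$.
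\end{definition}

The point of the definition is that the totals do not depend on the lengths of their pieces. Moving $I_{i-1}$ inside $I_i$ therefore changes no answer outside $I_i$.

\begin{lemma}
\label{lem:miss}
Under $P'$, conditionally on any value of the core, the probability that one of the first $k$ queries lies in $I_0$ is at most $\sum_{i=1}^k\frac{2R_{i-1}+1}{2T_i+1}$.
\end{lemma}

\begin{proof}
Condition on all the randomness except the shifts. The answer at the left endpoint of $I_i$ is the answer at the left endpoint of $I_0$, which is fixed by the core, plus $U_1^-+\dots+U_i^-$. The same holds on the right. The position of $I_i$ and the weights outside $I_i$ depend only on $t_{i+1},\dots,t_k$. Hence so do all the answers outside $I_i$.

Call the $j$th query \emph{lucky} if it lies in $I_{k-j}$, and write $i=k-j+1$. By induction on $j$, the shifts $t_{i+1},\dots,t_k$ determine whether the first $j-1$ queries are all unlucky. If they are, then they all lie outside $I_i$, and these shifts determine the $j$th query too. The center of $I_{k-j}=I_{i-1}$ is $c_i+t_i$, which is still uniform over $2T_i+1$ values. So the probability that the $j$th query is the first lucky one is at most $(2R_{i-1}+1)/(2T_i+1)$. Finally, any of the first $k$ queries that lies in $I_0$ is lucky.
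\end{proof}

\subsubsection{Comparison with the true distribution}

\begin{lemma}
\label{lem:compare}
Let $E$ be an event that depends only on $(v^*,w)$.
\begin{enumerate}[(a)]
\item If $\W=\Normal(1,\sigma^2)$ and $g=1$, then
\[
P'(E)^2\le\frac n{n-2R_k}\exp\left(\sum_{i=1}^k\Big(\frac{2T_i^2}{\ell_i^2}+\frac{4T_i^2}{\sigma^2\ell_i}\Big)\right)P(E).
\]
\item For every $\W$ and $g$,
\[
|P'(E)-P(E)|\le\frac{2R_k}n+2\sum_{i=1}^k\max_{|j|\le T_i}\TV(S_{\ell_i},S_{\ell_i+gj}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By averaging, it is enough to prove both bounds for $P'$ conditioned on the values of $u^*,t_1,\dots,t_k$. Under this conditioning, $v^*$ is uniform over $n-2R_k$ nodes, and its value fixes the positions of all the pieces. Given $v^*$, the law of the weights differs from their law under $P$ only through the $2k$ independent totals. The total of a piece with $\ell+t$ edges is distributed as $S_\ell$ instead of $S_{\ell+t}$, and given the totals, the two laws agree. This proves (b).

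In the Gaussian case it also shows that the quantity $\chi$ of Fact~\ref{fact:chi} equals $n/(n-2R_k)$ times one factor for each piece. For $|t|\le\ell/4$ this factor is
\[
\chi\big(\Normal(\ell,\sigma^2\ell)\,\|\,\Normal(\ell+t,\sigma^2(\ell+t))\big)
=\sqrt{1+\frac{t^2}{\ell(\ell+2t)}}\;e^{t^2/(\sigma^2(\ell+2t))}
\le\exp\Big(\frac{t^2}{\ell^2}+\frac{2t^2}{\sigma^2\ell}\Big).
\]
Part (a) now follows from Fact~\ref{fact:chi}.
\end{proof}

\subsubsection{Hiding the source in the core}

From here to the end of the section, $\W=\Normal(1,\sigma^2)$. The source is recognizable because its answer is exactly $0$. We remove this feature by changing that one answer, which an algorithm cannot notice before it queries the source.

\begin{definition}[masked core]
For $|u|\le R_0$ let $x_u\coloneqq X(c_0+u)$; these values depend only on the core. Let $\zeta\sim\Normal(0,\sigma^2/2)$ be independent of everything else. The \emph{masked core} is the vector $y$ given by
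\[
y_u\coloneqq x_u\quad(u\ne u^*),\qquad y_{u^*}\coloneqq\frac{x_{u^*-1}+x_{u^*+1}}2+\zeta.
\]
For $|u|<R_0$ put $\bar y_u\coloneqq(y_{u-1}+y_{u+1})/(2\sigma)$.
\end{definition}

Given the whole masked core, the posterior of the source has an exact and simple form.

\begin{lemma}
\label{lem:posterior}
For $|u|<R_0$, the probability $\Pr[u^*=u\mid y]$ is proportional to $e^{-\bar y_u^2}$.
\end{lemma}

\begin{proof}
Condition on $u^*=u$. The core weights are the differences $\pm(x_{j+1}-x_j)$, where $x_u=0$, and their sum is $x_{-R_0}+x_{R_0}$. The linear map from the weights to $(x_j)_{j\ne u}$ has determinant $\pm1$. Expanding $(w(e)-1)^2$ in the Gaussian density, we find that $(x_j)_{j\ne u}$ has density
\[
\kappa\exp\Big(\frac{x_{-R_0}+x_{R_0}}{\sigma^2}-\frac1{2\sigma^2}\sum_j(x_{j+1}-x_j)^2\Big),
\]
where $\kappa$ does not depend on $u$. To obtain the density of $y$, we multiply by the conditional density of $y_u$, which is $(\pi\sigma^2)^{-1/2}\exp(-(y_u-\sigma\bar y_u)^2/\sigma^2)$. The two edges at $u$ contribute $y_{u-1}^2+y_{u+1}^2$ to the sum above, and
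\[
y_{u-1}^2+y_{u+1}^2+2(y_u-\sigma\bar y_u)^2=(y_u-y_{u-1})^2+(y_{u+1}-y_u)^2+2\sigma^2\bar y_u^2.
\]
So the density of $y$ given $u^*=u$ is
\[
\frac\kappa{\sqrt{\pi\sigma^2}}\exp\Big(\frac{y_{-R_0}+y_{R_0}}{\sigma^2}-\frac1{2\sigma^2}\sum_j(y_{j+1}-y_j)^2\Big)\cdot e^{-\bar y_u^2}.
\]
Only the last factor depends on $u$, and the prior of $u^*$ is uniform.
\end{proof}

Every node at which $\bar y_u$ is small is therefore a plausible source. The next lemma shows that the probability of having many such nodes is not too small. We prove it in Appendix~\ref{app:many}.

\begin{lemma}
\label{lem:many}
Let $0<\eps\le1/100$. Suppose that $m\ge m_0\coloneqq4\cdot10^4/\eps^4$ and $R_0=\floor{\eps m}$. Let $Z$ be the number of $u$ with $|u|<R_0$ and $\bar y_u^2\le\eps L+10/\eps$. Then
\[
\Pr[Z\ge\gamma_1M]\ge e^{-17\eps L},\qquad\text{where }\gamma_1\coloneqq\eps^5/3200.
\]
\end{lemma}

\subsubsection{Proof of Theorem~\ref{thm:lb}}

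\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\eps\coloneqq p/100$ and $A\coloneqq\ceil{2/\eps}$. We may assume that $n\ge1/\eps$, since otherwise $\Lambda$ and $M$ are bounded in terms of $p$.

\emph{Choice of parameters.} Take $g\coloneqq1$ and
\[
R_0\coloneqq\max(1,\floor{\eps m}),\qquad T_i\coloneqq A2^iR_{i-1},\qquad\ell_i\coloneqq\ceil{4b}A2^iT_i^2.
\]
Then $R_0\le\eps n$ and $T_i\le\ell_i/4$. Using $b\ge2$ and $\sigma^2b\ge1/L$, we get
\begin{equation}
\label{eq:sums}
\sum_{i\ge1}\frac{2R_{i-1}+1}{2T_i+1}\le\frac3{2A}\le\eps,\qquad
\sum_{i\ge1}\Big(\frac{2T_i^2}{\ell_i^2}+\frac{4T_i^2}{\sigma^2\ell_i}\Big)\le\frac1{4A}+\frac LA\le\eps L.
\end{equation}
The radii satisfy $R_i\le6bA^38^iR_{i-1}^2$. So the numbers $z_i\coloneqq6bA^38^{i+2}R_i$ satisfy $z_i\le z_{i-1}^2$, and $z_i\le z_0^{2^i}$. Let $k$ be the largest nonnegative integer with $z_0^{2^k}\le bn$, or $k=0$ if there is none. In the first case $R_k\le z_k/(bA)\le\eps n$, and in the second $R_k=R_0\le\eps n$. In both cases $z_0^{2^{k+1}}>bn$. Since $\log_b(bn)=2^\Lambda$ and $z_0=384bA^3R_0$, this gives
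\begin{equation}
\label{eq:k}
k\ge\Lambda-1-\log_2\log_bz_0\ge\Lambda-1-\log_2\log_2(768A^3R_0).
\end{equation}
Let $m_0$ and $\gamma_1$ be as in Lemma~\ref{lem:many}, and let $\gamma_2\coloneqq\frac12\eps e^{-10/\eps}\gamma_1$. Put $K\coloneqq\floor{\gamma_2M}$ if $m\ge m_0$, and $K\coloneqq0$ otherwise. Consider an algorithm that asks at most $k+K$ queries, counting its output, and let $E$ be the event that it never queries $v^*$.

\emph{Failure on nested instances.} We claim that
\begin{equation}
\label{eq:fail}
P'(E)\ge e^{-21\eps L}.
\end{equation}
Let $F$ be the event that the first $k$ queries avoid $I_0$. By Lemma~\ref{lem:miss} and \eqref{eq:sums}, $F$ has probability at least $1-\eps$ conditionally on the core and $\zeta$. If $m<m_0$, then $F$ implies $E$, and \eqref{eq:fail} follows.

Now let $m\ge m_0$. Since $Z$ is a function of the core and $\zeta$, Lemma~\ref{lem:many} gives
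\[
\Pr[F\text{ and }Z\ge\gamma_1M]\ge(1-\eps)e^{-17\eps L}\ge e^{-19\eps L}.
\]
Let $\xi$ denote all the randomness in Definition~\ref{def:nested} other than the core. It is independent of $(u^*,y)$. Define the \emph{masked run} as the run of the algorithm in which the answer at $v^*$ is replaced by $y_{u^*}$. All the answers in this run are functions of $(y,\xi)$, and hence so is the set of queried nodes. The masked run and the real run agree until $v^*$ is queried. So the events $E$ and $F$ are the same for the two runs, and in particular $F$ is determined by $(y,\xi)$.

Condition on a value of $(y,\xi)$ for which $F$ holds and $Z\ge\gamma_1M$. By Lemma~\ref{lem:posterior}, the source is distributed over the interior of $I_0$ in proportion to the masses $e^{-\bar y_u^2}\le1$. The masked run queries at most $K$ nodes of $I_0$, whose total mass is at most $\gamma_2M$. The remaining nodes have total mass at least
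\[
(Z-K)\,e^{-\eps L-10/\eps}\ge\tfrac12\gamma_1M\,e^{-\eps L-10/\eps}=\gamma_2M\,e^{-\eps L}/\eps.
\]
The conditional probability of $E$ is therefore at least
\[
\frac{e^{-\eps L}}{\eps+e^{-\eps L}}\ge\frac{e^{-\eps L}}{1+\eps}\ge e^{-2\eps L}.
\]
This proves \eqref{eq:fail}.

\emph{Failure on true instances.} By Lemma~\ref{lem:compare}(a), \eqref{eq:sums} and \eqref{eq:fail},
\[
P(E)\ge(1-2\eps)\,e^{-\eps L}P'(E)^2\ge e^{-46\eps L}>e^{-pL/2}.
\]
From $\delta\le1-p$ we get $L\ge1+p$, and so $(1-p/2)L\ge1$. Thus $P(E)>e^{1-L}=\delta$. No algorithm with at most $k+K-1$ queries before its output can then fail with probability at most $\delta$, which means that $Q(n,\sigma,\delta)\ge k+K$.

Finally, $K\ge\gamma_2(M-m_0)-1$ in both cases, because $M\le m$. Also $R_0\le1+m\le2+M^2$, because $M\ge\sqrt m$ when $m\ge1$. Together with \eqref{eq:k}, this yields
\[
Q(n,\sigma,\delta)\ge\Lambda+\gamma_2(M-m_0)-2-\log_2\log_2\big(768A^3(2+M^2)\big)\ge\Lambda+\tfrac12\gamma_2M-C(p).\qedhere
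\]
\end{proof}

\section{Proofs for General Delays}
\label{sec:general}

\subsection{Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:gen-ub}]
Dividing all answers by the mean of $\W$, we may assume that this mean is $1$. Let $\lambda\coloneqq2^{1/(\alpha-1)}$, and apply Lemma~\ref{lem:shrink} with
\[
k\coloneqq\ceil{\log_\alpha\log_2n},\qquad d_i\coloneqq A\lambda^i2^{\alpha^i},
\]
where $A\ge1$ is a constant. Then $d_k\ge n$ and $d_i/d_{i-1}^\alpha=A^{1-\alpha}\lambda^\alpha2^{-i}$. By Fact~\ref{fact:max}(b), the error probability is at most $8A^{1-\alpha}\lambda^\alpha\Exp|S_1-1|^\alpha$. This is at most $\delta$ for a large enough $A$ that does not depend on $n$. We then query the at most $2A+1$ remaining candidates. Almost surely, only the source answers $0$.
\end{proof}

\subsection{Lower Bound}

To use nested instances, we need the law of $S_\ell$ to change slowly with $\ell$, at least along an arithmetic progression. The following lemma, proved in Appendix~\ref{app:zerotwo}, shows that any overlap between two of these laws is enough.

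\begin{lemma}
\label{lem:zerotwo}
Suppose that the laws of $S_i$ and $S_{i+g}$ are not mutually singular, for some $i\ge0$ and $g\ge1$. Then there is a constant $\kappa$ such that $\TV(S_\ell,S_{\ell+g})\le\kappa\ell^{-1/2}$ for all $\ell\ge1$.
\end{lemma}

\begin{lemma}
\label{lem:smooth-lb}
Let $1<\alpha\le2$, and suppose that $\TV(S_\ell,S_{\ell+g})\le\kappa\ell^{-1/\alpha}$ for some $g\ge1$, some $\kappa$ and all $\ell\ge1$. Then $Q_\W(n,\delta)\ge\log_\alpha\log_2n-O(1)$ for every $0<\delta<1$.
\end{lemma}

\begin{proof}
Let $\eps\coloneqq(1-\delta)/5$ and $A\coloneqq\ceil{\max(4g,2/\eps,4\kappa/\eps)}$. Use nested instances with
\[
R_0\coloneqq1,\qquad T_i\coloneqq A2^iR_{i-1},\qquad\ell_i\coloneqq\ceil{(A2^iT_i)^\alpha}.
\]
Then $gT_i\le\ell_i/4$ and $R_i\le3A^416^iR_{i-1}^\alpha$. Hence $\ln R_k\le C_0\alpha^k$, where
\[
C_0\coloneqq\sum_{i\ge1}\alpha^{-i}\ln(3A^416^i)<\infty.
\]
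For large $n$, let $k$ be the largest integer with $C_0\alpha^k\le\ln(\eps n)$. Then $R_k\le\eps n$ and $k\ge\log_\alpha\log_2n-O(1)$.

Consider a deterministic algorithm with at most $k$ queries, counting its output. By Lemma~\ref{lem:miss}, it succeeds under $P'$ with probability at most $3/(2A)\le\eps$. For $|j|\le T_i$, the triangle inequality gives
\[
\TV(S_{\ell_i},S_{\ell_i+gj})\le T_i\,\kappa\,(\ell_i/2)^{-1/\alpha}\le\frac{2\kappa}{A2^i}\le\frac\eps{2^{i+1}}.
\]
By Lemma~\ref{lem:compare}(b), the success probability under $P$ is at most $\eps+2\eps+\eps<1-\delta$. So $Q_\W(n,\delta)\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen-lb}]
If the laws of $S_0,\dots,S_{n-1}$ are pairwise mutually singular, then they are carried by pairwise disjoint Borel sets. Given $v^*$, the answer $X(1)$ is distributed as $S_{v^*-1}$, so it determines $v^*$ almost surely. In the other case of the theorem, combine Lemma~\ref{lem:zerotwo} with Lemma~\ref{lem:smooth-lb} for $\alpha=2$.
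\end{proof}

\begin{remark}
\label{rem:stable}
Let each weight be $1$ plus a symmetric stable variable of index $\alpha\in(1,2)$. Such a variable has a bounded unimodal density $f$, and finite absolute moments of all orders below $\alpha$. The density of $S_\ell$ is unimodal with maximum $f(0)\ell^{-1/\alpha}$, so $\TV(S_\ell,S_\ell+x)\le|x|f(0)\ell^{-1/\alpha}$ for all real $x$. Averaging over one more weight gives $\TV(S_\ell,S_{\ell+1})\le\Exp|S_1|\,f(0)\ell^{-1/\alpha}$. Lemma~\ref{lem:smooth-lb}, together with Theorem~\ref{thm:gen-ub} for exponents approaching $\alpha$, shows that $Q_\W(n,\delta)=(1+o(1))\log_\alpha\log_2n$.
\end{remark}

\section{Conclusion and Future Work}

With Gaussian delays, the cost of finding the source adaptively on the path is the sum of two terms. The term $\Lambda$ pays for approaching the source while the mean delay dominates the noise. The term $\Theta(M)$ pays for separating the source from the other nodes whose answers are close to zero. For a fixed distribution of positive delays with finite variance, the cost is $\log_2\log_2n\pm O(1)$ unless a single query suffices.

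We have not determined the constant in front of $M$. For instance, we do not know whether $Q(n,\sigma,\delta)/\sigma$ converges when $\delta$ is fixed and $\log\log n\ll\sigma\ll\sqrt n$. The question from \cite{LOT22} about graphs with cycles also remains open. Our nested instances use the fact that each window is attached to the rest of the graph through only two nodes, and it is not clear what should replace this in a grid.

\appendix

\section{Proof of Lemma~\ref{lem:few}}
\label{app:few}

\begin{proof}
Let $Z\coloneqq\#\{1\le t\le N:|Y_t|\le h\tau\}$. Given the walk up to time $t$, the value $Y_{t+r}$ is Gaussian with variance $r\tau^2$. So it lies in $[-h\tau,h\tau]$ with probability at most $h\sqrt{2/(\pi r)}$. Summing over the gaps $r_1,\dots,r_K\ge1$ of an increasing $K$-tuple of times, we obtain
\[
\Exp\binom ZK\le\sum_{r_1+\dots+r_K\le N}\ \prod_{i=1}^Kh\sqrt{\frac2{\pi r_i}}
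\le e^K\Bigg(\sum_{r\ge1}h\sqrt{\frac2{\pi r}}\,e^{-rK/N}\Bigg)^K
\le\Big(eh\sqrt{2N/K}\Big)^K.
\]
In the last step we used $\sum_{r\ge1}r^{-1/2}e^{-ar}\le\int_0^\infty r^{-1/2}e^{-ar}\,dr=\sqrt{\pi/a}$. If $Z\ge K+11h\sqrt{NK}$, then
\[
\binom ZK\ge(Z/K)^K\ge\big(11h\sqrt{N/K}\big)^K.
\]
By Markov's inequality, this has probability at most $(e\sqrt2/11)^K\le e^{-K}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:many}}
\label{app:many}

We first treat a centered walk, which we take to be a standard Brownian motion $B$ observed at integer times.

\begin{lemma}
\label{lem:brownian}
Let $0<\eps\le1/100$ and $L\ge1$, and let $N\ge(100/\eps)^2$ be an integer. With probability at least $e^{-7\eps L}$, there are at least $\frac{\eps^3}{800}\min(N,L\sqrt N)$ integers $j\in[2,N-1]$ such that
\[
\max(B_{j-1}^2,B_{j+1}^2)\le\eps L+10/\eps.
\]
\end{lemma}

\begin{proof}
The statement for $L=\sqrt N$ implies the statement for all larger $L$, so assume that $L\le\sqrt N$. Put
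\[
H\coloneqq10+\eps^2L,\qquad\rho\coloneqq\frac L{2\sqrt N},\qquad r\coloneqq\floor*{\frac{\eps\sqrt N}{100}}.
\]
Then $H\le11L$, $\rho\le1/2$ and $r\ge\eps\sqrt N/200$.

Let $\tau_0\coloneqq0$, and let $\tau_i$ be the first zero of $B$ at or after time $\tau_{i-1}+H$. We call the part of the trajectory between $\tau_{i-1}$ and $\tau_i$ the $i$th \emph{trial}. By the strong Markov property, the trials are i.i.d. A trial is \emph{good} if $B_t^2\le H/\eps=\eps L+10/\eps$ during its first $H$ units of time. By Fact~\ref{fact:bm}, a trial is good with probability at least $1-\eps$, and its duration $D$ satisfies $\Pr[D>z]\le\sqrt{H/z}$ for all $z>0$.

Let $G$ be the event that each of the first $r$ trials lasts at most $H/\rho^2$. Then
\[
\Pr[G]\ge(1-\rho)^r\ge e^{-2\rho r}\ge e^{-\eps L}.
\]
Conditioning on $G$ amounts to conditioning each of these trials on an event of probability at least $1/2$. So, given $G$, each of them fails to be good with probability at most $2\eps$, and has expected duration at most
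\[
2\int_0^{H/\rho^2}\sqrt{H/z}\,dz=\frac{4H}\rho\le88\sqrt N.
\]
By Markov's inequality, still given $G$, we have $\tau_r>N$ with probability at most $\eps$, and more than $r/2$ of the trials fail to be good with probability at most $4\eps$. Hence, with probability at least $(1-5\eps)e^{-\eps L}\ge e^{-7\eps L}$, at least $r/2$ good trials are completed by time $N$.

If a good trial starts at time $\tau$, then every integer $j$ in the open interval $(\tau+1,\tau+H-1)$ satisfies the required inequality. There are at least $H-3\ge H/2\ge\eps^2L/2$ such integers. These intervals are disjoint for different trials, and their integers lie in $[2,N-1]$. In total we get at least $r\eps^2L/4\ge\eps^3L\sqrt N/800$ integers.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Let $N\coloneqq\floor{\eps R_0}$. Since $m\ge m_0$, we have
\[
(100/\eps)^2\le\eps^2m/4\le N\le\eps^2m\le\eps\sigma^2L.
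\]
In particular $\min(N,L\sqrt N)\ge\eps^2M/4$. The event $u^*+N\le R_0$ has probability $1-\frac{N-1}{2R_0-1}\ge1-\eps$. Condition on any such value of $u^*$.

The sequence $(x_{u^*+j}/\sigma)_{0\le j\le N}$ is then a random walk from $0$ with steps distributed as $\Normal(1/\sigma,1)$. The event in Lemma~\ref{lem:brownian} depends only on $B_0,\dots,B_N$, which is a walk with steps distributed as $\Normal(0,1)$. By Fact~\ref{fact:chi},
\[
\chi\big(\Normal(0,1)^{\otimes N}\,\|\,\Normal(1/\sigma,1)^{\otimes N}\big)=e^{N/\sigma^2}\le e^{\eps L},
\]
and so the same event holds for $(x_{u^*+j}/\sigma)_j$ with probability at least $(e^{-7\eps L})^2e^{-\eps L}=e^{-15\eps L}$.

For each $j\in[2,N-1]$ counted by that event, the position $u=u^*+j$ satisfies $|u|<R_0$, and neither of its neighbors is $u^*$. Thus $y_{u\pm1}=x_{u\pm1}$, and $\bar y_u^2\le\eps L+10/\eps$. It follows that
\[
Z\ge\frac{\eps^3}{800}\cdot\frac{\eps^2M}4=\gamma_1M
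\]
with probability at least $(1-\eps)e^{-15\eps L}\ge e^{-17\eps L}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:zerotwo}}
\label{app:zerotwo}

\begin{proof}
Let $\mu_\ell$ be the law of $S_\ell$, and let $j\coloneqq i+g$. Since $\mu_i$ and $\mu_j$ are not mutually singular, there are a number $0<a<1$ and a probability measure $\nu$ with $\mu_i\ge a\nu$ and $\mu_j\ge a\nu$. We also have $\mu_j=\mu_i*\mu_g\ge a\,\nu*\mu_g$. Averaging the two lower bounds on $\mu_j$, we can write
\[
\mu_j=a\,\nu*\beta+(1-a)\eta,\qquad\text{where }\beta\coloneqq\tfrac12(\mu_0+\mu_g)
\]
and $\eta$ is a probability measure.

Let $N\coloneqq\floor{\ell/j}$, and let $Y$ be binomial with parameters $N$ and $a$. Expanding $\mu_\ell=\mu_j^{*N}*\mu_{\ell-jN}$ gives
\[
\mu_\ell=\sum_{r=0}^N\Pr[Y=r]\;\beta^{*r}*\eta_r
\]
for some probability measures $\eta_r$. Now $\beta^{*r}$ is the law of $S_{gG}$, where $G$ is binomial with parameters $r$ and $1/2$ and is independent of the walk. Likewise, $\beta^{*r}*\mu_g$ is the law of $S_{g(G+1)}$. The binomial distribution is unimodal, so
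\[
\TV(\beta^{*r},\beta^{*r}*\mu_g)\le\TV(G,G+1)=2^{-r}\binom r{\floor{r/2}}\le\frac1{\sqrt{r+1}}.
\]
Convolution with $\eta_r$ does not increase this distance. By Jensen's inequality and the bound $\Exp\frac1{Y+1}\le\frac1{a(N+1)}$, we conclude that
\[
\TV(\mu_\ell,\mu_\ell*\mu_g)\le\Exp\frac1{\sqrt{Y+1}}\le\frac1{\sqrt{a(N+1)}}\le\sqrt{\frac j{a\ell}}.\qedhere
\]
\end{proof}

\end{document}
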